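\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Spec}{Spec}

\title{Galois sections of polycurves conjugate on small sets of valuations}
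\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the local-global principle for conjugacy of Galois sections of proper hyperbolic polycurves, of any dimension, over a number field. We prove that two Selmer sections are conjugate as soon as they are locally conjugate on a set of valuations whose residue characteristics have positive upper density. The set of valuations itself may have density zero. The finite covering property holds on the same sets, and both statements follow from a quantitative estimate. For affine hyperbolic curves the only exceptions are pairs of cuspidal sections at one cusp, and such exceptions occur. By the recent proof of the $p$-adic section conjecture, the results apply to all sections.
\end{abstract}

\maketitle

\section{Introduction}

A geometrically connected variety $X$ over a number field $K$ gives rise to an extension of profinite groups
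\begin{equation}\label{eq:etale}
1\to \Delta_X\to \Pi_X\to G_K\to 1,
\end{equation}
where $\Pi_X=\pi_1^{et}(X)$ and $\Delta_X=\pi_1^{et}(X_{\overline K})$. Two sections of \eqref{eq:etale} are \emph{conjugate at} a nonarchimedean valuation $v$ of $K$ if their restrictions to a decomposition group of $v$ are $\Delta_X$-conjugate. For curves and semiabelian varieties, Porowski \cite{Por1} proved that conjugacy on a set of valuations of density one implies global conjugacy. More generally he proved the \emph{finite covering property}: a section which at each valuation of such a set is conjugate to one of $s_1,\dots,s_n$ is globally conjugate to one of them. He asked whether positive density is enough.

In this paper we answer this question and extend the result to higher dimension. A \emph{proper hyperbolic polycurve} is a variety with a tower
\[
X=X_d\to X_{d-1}\to\dots\to X_0=\Spec K
\]
of smooth proper morphisms whose geometric fibres are connected curves of genus at least two. Kodaira fibrations are examples. A section is \emph{Selmer} if at every nonarchimedean valuation it comes from a local point; see Section~\ref{s:selmer} for affine curves. Density will always mean natural density.

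\begin{theorem}\label{thm:covering}
Let $X$ be a proper hyperbolic polycurve or a hyperbolic curve over $K$. Let $\Omega$ be a set of valuations of $K$ whose residue characteristics form a set of primes of positive upper density. Let $s,s_1,\dots,s_n$ be Selmer sections of \eqref{eq:etale}, with $s$ not cuspidal. If at every $v\in\Omega$ the section $s$ is conjugate to some $s_i$, then $s$ is globally conjugate to some $s_i$.
\end{theorem}

The set $\Omega$ may be very sparse. If $K/\Q$ is cyclic of degree $f$, one may take the inert valuations, of which fewer than $x^{1/f}$ have norm at most $x$.

Theorem~\ref{thm:covering} is a consequence of our main result. Write $\mathcal P(s,t)$ for the set of prime numbers lying below at least one valuation at which $s$ and $t$ are conjugate.

\begin{theorem}\label{thm:main}
Let $X$ be as above and let $s,t$ be Selmer sections of \eqref{eq:etale} which are neither conjugate nor both cuspidal at the same cusp. Then $\mathcal P(s,t)$ has density zero.

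More precisely, for every $\varepsilon>0$ there exist $\eta>0$, a finite Galois extension $L/\Q$, and a conjugation invariant subset $Q\subset\Gal(L/\Q)$ with $1\in Q$ and $|Q|>(1-\varepsilon)[L:\Q]$, such that
\[
\#\{p\le x:\ p\in\mathcal P(s,t),\ \mathrm{Frob}_p\in Q\}=O\big(x/(\log x)^{1+\eta}\big).
\]
\end{theorem}

The proofs of these statements use only published results. The preprint \cite{OAI} proves that every section of a proper hyperbolic curve over a finite extension of $\Q_p$ comes from a rational point. By that theorem and Lemma~\ref{lem:selmer}, \emph{the word Selmer can be deleted from both statements}. The exception for cuspidal sections is necessary: for them no density smaller than one suffices (Remark~\ref{rem:cusp}).

The closest earlier results are also due to Porowski, and concern curves. He showed that a noncuspidal Selmer section is determined by its localizations, and even by their reductions, on a set of density one \cite{Por2}. In \cite{Por3} he extended this to sets of \emph{strongly} positive density, meaning sets whose preimage in every finite extension of $K$ has positive upper density, and to certain sets of density zero. Strongly positive density excludes, for instance, the primes $p\equiv 3\pmod 4$.

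One ingredient of our proof is due to \cite{Por3}: points can be distinguished by toric ranks in a family of curves, constructed by means of Tamagawa's resolution of nonsingularities. Such a family exists only over a finite extension of $K$ that we cannot control. At a general $g\in\Gal(\Qb/\Q)$, local conjugacy then yields only an equality of toric ranks \emph{averaged} over the orbit of a valuation under $g$. Our main task is to undo this averaging.

The paper is organized as follows. The equality of averages is proved in Section~\ref{s:selmer}. Section~\ref{s:generic} uses Larsen's maximality theorem to show, in effect, that for almost every $g$ distinct valuations in the orbit share no vanishing cycle. In Section~\ref{s:cycles} we express toric ranks as the Fourier coefficients of a measure built from vanishing cycles. These results are combined in Section~\ref{s:separation}, and the theorems are deduced in Section~\ref{s:global}. The Galois representations involved are never assumed to come from varieties over number fields. This allows us to work in the fibre of a polycurve over an arbitrary Selmer section of its base.

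For a proper curve the section conjecture predicts that $\mathcal P(s,t)$ is empty. We do not prove this, nor that $\mathcal P(s,t)$ is finite, and our method does not allow $\varepsilon=0$ in Theorem~\ref{thm:main}.

\section{Selmer sections and toric ranks}\label{s:selmer}

All number fields lie in $\Qb$, and $G=\Gal(\Qb/\Q)$ carries its Haar probability measure. Let $\V$ be the set of nonarchimedean valuations of $\Qb$. For $u\in\V$ let $G_{K,u}\subset G_K$ be its decomposition group and $\Qb_u$ the union of the completions at $u$ of all number fields.

We use the following facts about a family of hyperbolic curves $X\to B$ over a smooth connected variety in characteristic zero \cite[Prop.~2.3, 2.4]{Hos}. The kernel of $\Pi_X\twoheadrightarrow\Pi_B$ is the fundamental group of a geometric fibre. The cover of $X$ defined by an open subgroup $U\subset\Pi_X$ is a family of hyperbolic curves over the cover of $B$ defined by the image of $U$. In particular, a connected finite \'etale cover of a proper hyperbolic polycurve is again one, over its field of constants.

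Let $X$ be a proper hyperbolic polycurve with universal cover $\widetilde X$, regarded as a $\Qb$-scheme. An element of $\Pi_X$ over $k\in G_K$ maps $\widetilde X(\Qb_u)$ to $\widetilde X(\Qb_{ku})$. A section $s$ is Selmer exactly when, for every $u\in \V$, the group $s(G_{K,u})$ fixes a point
\[
s_u\in\widetilde X(\Qb_u).
\]
This property is preserved by extending $K$, by lifting to finite \'etale covers, and by projecting to the $X_i$.

If $X$ is an affine hyperbolic curve, a section induces a section of the compactification of each connected finite \'etale cover, over a finite extension of $K$. We call it Selmer if these are Selmer whenever the genus is at least two. This holds in particular if it is geometric or cuspidal at every valuation.

\begin{lemma}\label{lem:selmer}
Let $s$ be a section of a proper hyperbolic polycurve $X$.
\begin{enumerate}
\item An open subgroup of $s(G_{K,u})$ fixes at most one point of $\widetilde X(\Qb_u)$. Hence, if $s$ is Selmer, then $s_{ku}=s(k)s_u$ for all $k\in G_K$.
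\item The main theorem of \cite{OAI} implies that $s$ is Selmer. It therefore implies the same for every section of an affine hyperbolic curve.
\end{enumerate}
\end{lemma}
\begin{proof}
For a curve over a $p$-adic field, the Kummer map is injective and sections have trivial geometric centralizers (see \cite{Stix} or \cite[\S4]{Por1}). The first fact shows that two fixed points differ by an element of $\Delta_X$, and the second shows that this element is trivial. This proves (1) for curves, and (2) for curves is the cited theorem. In general, the fibre of $\widetilde X_d\to\widetilde X_{d-1}$ over a fixed point is the universal cover of a proper hyperbolic curve over a $p$-adic field, and the local section is a section of that curve. Both statements follow by induction on $d$.
\end{proof}

Let $Y$ be a proper hyperbolic polycurve over a number field $L$, possibly of dimension zero. Let $s$ be a Selmer section of $Y$ and $C\to Y$ a smooth proper family of geometrically connected curves. Write $V_\ell(C,s)$ for the first $\Q_\ell$-homology of the geometric fibre, with $G_L$ acting through $s$. Its restriction to $G_{L,u}$ is the rational Tate module of the Jacobian of the fibre at $s_u$.

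Since $Y$ is proper, these fibres have good reduction outside a fixed finite set of primes. So the $V_\ell(C,s)$ form a strictly compatible system with rational Frobenius polynomials, and they are Hodge--Tate at all valuations above $\ell$.

An eigenvalue of a lift of the arithmetic $q$-Frobenius has \emph{weight} $w$ if all its complex absolute values equal $q^{w/2}$. At $u\nmid\ell$ the weights of $V_\ell(C,s)$ lie in $\{0,1,2\}$, and only $1$ occurs in the case of good reduction. The vanishing cycles of a semistable model have weight $2$, and the weight $0$ quotient is the first homology of its dual graph \cite[Exp.~IX]{SGA7}.

\begin{definition}
A representation $V$ of $G_L$ is \emph{of Jacobian type} if it is a direct summand of some $V_\ell(C,s)\otimes\Qb_\ell$. For $u\nmid\ell$, its \emph{toric rank} $\tau_V(u)$ is the multiplicity of the weight $0$ at $u$. For $g\in G$ put
\[
\overline\tau_V(g,u)=\int_{\Zhat}\tau_V(g^au)\,da .
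\]
\end{definition}

These numbers do not change when $L$ is enlarged. As $\tau_V(u)$ depends only on $u|_L$, the function $\overline\tau_V(g,u)$ is locally constant in $g$.

Let $V$ be a finite sum of representations of $G_L$ of Jacobian type. We attach to it the semisimple representation $R=\Ind_{G_L}^G V^{ss}$, the Zariski closure $\bG$ of $R(G)$, and the derived group $\bS$ of the reductive group $\bG^0$. The summand $V^{ss}$ of $R$ is stable under $\bG^0$. The next lemma is a form of the determinant argument that goes back to Faltings.

\begin{lemma}\label{lem:weights}
For every $u\nmid\ell$ there is a fractional cocharacter $w_u$ of $\bS$ which acts with exponent $w-1$ on the weight $w$ part of $V^{ss}$, and with exponent $w$ on the weight $w$ part of $\mathrm{Lie}\,\bS$. Here weights are taken with respect to a Frobenius lift at $u$ over a sufficiently large number field.
\end{lemma}
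\begin{proof}
The eigenvalues of the Frobenius lift on $R$ are Weil numbers. Its semisimple part generates a diagonalizable algebraic group, whose character group is the group generated by these eigenvalues. So the weight defines a cocharacter of $\bG^0$. Write it as $z+w_u$, where $z$ is a central fractional cocharacter and $w_u$ is a fractional cocharacter of $\bS$.

On an irreducible $\bG^0$-summand $W$ of $V^{ss}$, the exponent of $z$ is the average weight of $W$ at $u$. The character $\det W$ of an open subgroup of $G$ is Hodge--Tate at every valuation above $\ell$. It therefore comes from an algebraic Hecke character \cite[Ch.~III]{SerAb}, and has the same weight at all valuations prime to $\ell$. At valuations of good reduction this weight is $\dim W$. Hence $z$ acts on $V^{ss}$ with exponent $1$.
\end{proof}

In particular the weights $0$ and $2$ have the same multiplicity in a representation of Jacobian type.

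Call a subset of $G$ \emph{thin} if it lies in a finite union of sets $R^{-1}(\mathbf Z)$. Here $R$ is an $\ell$-adic representation of $G$ unramified almost everywhere, and $\mathbf Z$ is a closed, nowhere dense, conjugation invariant subset of the Zariski closure of $R(G)$. The set $\mathbf Z\cap R(G)$ is an analytic subset with empty interior of the $\ell$-adic Lie group $R(G)$. By \cite[Thm.~8 and~10]{SerCh}, the number of primes $p\le x$ having a Frobenius lift in a given thin set is
\begin{equation}\label{eq:serre}
O\big(x/(\log x)^{1+\eta}\big)\quad\text{for some }\eta>0 .
\end{equation}

\begin{proposition}\label{prop:average}
Let $V,V'$ be $\ell$-adic representations of $G_L$ of Jacobian type and let $n\ge1$. The set of $g\in G$ with the following two properties is thin:
\begin{enumerate}
\item $g^n$ lies in $G_L$ and has the same characteristic polynomial on $V$ and $V'$;
\item $\overline\tau_V(g,u)\ne\overline\tau_{V'}(g,u)$ for some $u\nmid\ell$.
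\end{enumerate}
\end{proposition}
\begin{proof}
Form $R$, $\bG$ and $\bS$ for $V\oplus V'$. Replace $n$ by a multiple, so that $x^n\in\bG^0$ for all $x\in\bG$. The set $\mathbf Z$ of $x\in\bG$ such that $x^n$ has the same characteristic polynomial on $V^{ss}$ and $V'^{ss}$ is closed and invariant under conjugation by $\bG^0$. After removing the components of $\bG$ contained in $\mathbf Z$, we obtain a nowhere dense closed set with finitely many conjugates. So it suffices to show that (2) fails whenever $\bG^0R(g)\subset\mathbf Z$.

Decompose $\mathrm{Lie}\,\bS=\bigoplus_i\mathfrak s_i$ into simple ideals, with Killing forms $\kappa_i$. The group $G$ permutes these ideals. The trace forms of $V^{ss}$ and $V'^{ss}$ on $\mathrm{Lie}\,\bS$ can be written as $\sum c_i\kappa_i$ and $\sum c'_i\kappa_i$.

Choose $x\in\bG^0R(g)$ normalizing a Borel subgroup of $\bS$ and a maximal torus in it. Let $J$ be an orbit of $g$ on the simple ideals, and let $\xi$ be the sum of the positive coroots of the ideals in $J$. Then $x$ commutes with $\xi$. As $x\xi(z)\in\mathbf Z$, the element $x^n\xi(z)^n$ has the same eigenvalues on $V^{ss}$ and $V'^{ss}$ for every $z$. It follows that $\xi$ has the same exponents on both spaces, so the two trace forms agree on $\xi$. The number $\kappa_i(\xi,\xi)$ is nonzero and independent of $i\in J$. Therefore
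\begin{equation}\label{eq:index}
\sum_{i\in J}c_i=\sum_{i\in J}c'_i .
\end{equation}

Put $h_i(u)=\kappa_i(w_u,w_u)$. Lemma~\ref{lem:weights} gives
\[
2\tau_V(u)=\sum_ic_ih_i(u),\qquad 2\tau_{V'}(u)=\sum_ic'_ih_i(u).
\]
It also shows that $h_i(u)$ is the sum of the squares of the weights of $\mathfrak s_i$ at $u$. Thus $h_i(ku)=h_{k^{-1}i}(u)$ for $k\in G$, and $\int h_i(g^au)\,da$ depends only on the orbit $J$ of $i$. Now \eqref{eq:index} gives $\overline\tau_V(g,u)=\overline\tau_{V'}(g,u)$.
\end{proof}

\section{Generic Galois elements}\label{s:generic}

The aim of this section is Proposition~\ref{prop:generic}. We begin with a count in finite groups of Lie type.

\begin{lemma}\label{lem:finite}
Given $d\ge1$ and $m\ge2$, there exist $c>0$ and $m'\ge1$ with the following property. Let $\ell\equiv1\pmod{m'}$ be a prime and $\bS$ a split simply connected semisimple group over $\F_\ell$ of dimension at most $d$. Let $\bP,\bP'$ be proper parabolic $\F_\ell$-subgroups, and let $I\subset\Aut_{\F_\ell}(\bS)$ be the image of $\bS(\F_\ell)$. Then in each coset $I\theta\subset\Aut_{\F_\ell}(\bS)$, a proportion at least $c$ of the elements $x$ satisfy
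\[
x^a(\bP')\ne\bP\quad\text{for all }a\in\Zhat\setminus m\Zhat .
\]
\end{lemma}
\begin{proof}
For an automorphism $y$, consider the closed subvariety
\[
Z_y=\{n\in\bS:\ y(n\bP'n^{-1})=n\bP n^{-1}\}.
\]
Suppose that $Z_y=\bS$. Then $y(\bP')=\bP$, and $f(n)=n^{-1}y(n)$ lies in $\bP$ for all $n$. The identity $f(nn')=n'^{-1}f(n)n'f(n')$ shows that the connected subgroup generated by the $f(n)$ is normal. As it lies in $\bP$, it projects trivially to some simple factor of $\bS$. Hence $y$ preserves that factor and is the identity on it.

If instead $Z_y\neq\bS$, then $Z_y$ contains a proportion at most $c_0/\ell$ of $\bS(\F_\ell)$, where $c_0\ge1$ depends only on $d$. Indeed, the $Z_y$ occur among the fibres of finitely many morphisms of schemes of finite type over $\Z$.

Put $e=d!$. Fix a prime $r>2c_0e$ dividing neither $m$ nor the order of the centre of any $\bS$ under consideration, and require $r\mid m'$. Call $x$ \emph{good} if its order divides $e(\ell-1)/r$, and if $x^a$ can be the identity on a simple factor only when $m\mid a$. Applying the bound above to the powers of a good $x$, we see that a proportion at most
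\[
\frac{e(\ell-1)}{r}\cdot\frac{c_0}{\ell}<\frac12
\]
of its $I$-conjugates violate the conclusion. Goodness is invariant under conjugation, so it remains to bound from below the proportion of good elements.

We may assume that $\theta$ preserves a split maximal torus $\bT$ and a Borel subgroup containing it. Then $\theta^e\in\bT^{ad}(\F_\ell)$. For $t\in\bT(\F_\ell)$ put $x_t=\Inn(t)\theta$, so that
\[
x_t^e=N(t)\theta^e\in\bT^{ad}(\F_\ell),\qquad N(t)=t\,\theta(t)\cdots\theta^{e-1}(t).
\]
The element $x_t$ is good if both of the following hold:
\begin{enumerate}
\item $x_t^e$ is an $r$-th power in $\bT^{ad}(\F_\ell)$;
\item for every root $\alpha$, the order of $\alpha(x_t^e)$ is divisible by $m$.
\end{enumerate}
Modulo $r$-th powers, $\bT(\F_\ell)$ and $\bT^{ad}(\F_\ell)$ agree, and $N$ maps onto the $\theta$-invariants, which contain $\theta^e$. So (1) holds for a proportion at least $r^{-d}$ of all $t$.

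The character $\alpha\circ N$ is a sum of $e$ roots of the same sign. It is thus nonzero, and its image in $\F_\ell^\times$ has index bounded in terms of $d$. If $m'$ is divisible by a large enough power of $m$, then (2) holds for at least half of all $t$. The two conditions involve different primary components of $t$, so they are independent.

Finally, (2) implies that $x_t^e$ has connected centralizer $\bT$. Conjugating these elements by representatives of the cosets of the normalizer of $\bT$ in $\bS(\F_\ell)$ therefore gives disjoint sets. We obtain at least $|I|/(2r^d|W|)$ good elements in $I\theta$, where $W$ is the Weyl group.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $V_\ell=V_\ell(C,s)$ be a system of representations of $G_L$ as in Section~\ref{s:selmer}, and let $u\in\V$ lie above $p$. For each $\ell\ne p$ let $\nu_\ell\subset V_\ell$ be a line of weight $2$ at $u$, and let $H\subset G_L$ be the common stabilizer of these lines. Fix $k\in G$. Then for almost every $g\in G$ we have $g^a\notin Hk$ for all nonzero $a\in\Zhat$.
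\end{proposition}
\begin{proof}
Form $R_\ell$, $\bG_\ell$ and $\bS_\ell$ from $V_\ell$ as before, now over $\Q_\ell$. The $R_\ell$ form a semisimple strictly compatible system with rational coefficients. We use two theorems on such systems.
\begin{itemize}
\item The subgroup $G_{L'}=R_\ell^{-1}(\bG_\ell^0)$ is independent of $\ell$ (Serre; see \cite[Prop.~6.14]{LP}).
\item For $\ell$ in a set of Dirichlet density one, the preimage in $\bS^{sc}_\ell(\Q_\ell)$ of the image of $G_{L'}$ in $\bS_\ell^{ad}(\Q_\ell)$ is a hyperspecial maximal compact subgroup \cite[Thm.~3.17]{Lar}.
\end{itemize}
Fix $m\ge2$. It suffices to show that the set of $g$ with $g^a\in Hk$ for some $a\notin m\Zhat$ is null. Take $c$ and $m'$ from Lemma~\ref{lem:finite}, with $d=(\dim R_\ell)^2$.

\emph{A parabolic subgroup.} Choose a composition series of $V_\ell$. The first term containing $\nu_\ell$ yields an $H$-stable line of weight $2$ in $V_\ell^{ss}$. By Lemma~\ref{lem:weights}, $w_u$ acts on this line with exponent $1$, so its vectors are unstable under $\bS_\ell$. Kempf's theorem \cite[Thm.~3.4 and~4.2]{Kem}, applied with the norm given by the Killing form, attaches to this line a canonical proper parabolic $\Q_\ell$-subgroup $\bP_\ell\subset\bS_\ell$. Being canonical, it is normalized by $R_\ell(H)$.

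\emph{Choice of primes.} Choose a valuation $v$ of $L'$, outside the exceptional set of the system, whose Frobenius polynomial has the largest possible number of distinct roots. Frobenius elements are Zariski dense in $\bG_\ell^0$. So for every $\ell$ this number is the number of distinct weights of a maximal torus of $\bG_\ell^0$ on $R_\ell$.

Suppose that $v\nmid\ell$ and that the polynomial splits over $\Q_\ell$. Take a maximal $\Q_\ell$-torus containing the semisimple part of Frobenius. Its weight spaces are the eigenspaces of this element, so they are defined over $\Q_\ell$ and the torus is split. By Chebotarev's theorem, there are therefore infinitely many primes $\ell\equiv1\pmod{m'}$ for which $\bS_\ell$ is split and Larsen's theorem applies.

For such $\ell$, the group $G$ acts on $\bS_\ell^{sc}$ and preserves the hyperspecial subgroup. It therefore acts on the corresponding semisimple $\Z_\ell$-model and on its split special fibre. Call the latter action $\theta_\ell$. Its image contains the group $I_\ell$ of Lemma~\ref{lem:finite}. The scheme of parabolic subgroups is proper, so $\bP_\ell$ reduces to a proper parabolic subgroup $\overline\bP_\ell$ fixed by $\theta_\ell(H)$. Thus
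\begin{equation}\label{eq:parabolic}
g^a\in Hk\quad\Longrightarrow\quad\theta_\ell(g)^a\big(\theta_\ell(k)^{-1}\overline\bP_\ell\big)=\overline\bP_\ell .
\end{equation}

\emph{Independence.} Take large distinct primes $\ell_1,\dots,\ell_n$ of this kind. Each $I_{\ell_i}$ is a product of simple Chevalley groups over $\F_{\ell_i}$. It is normal in $\theta_{\ell_i}(G)$, of index bounded in terms of $d$. So none of its simple factors is a composition factor of $\theta_{\ell_j}(G)$ for $j\ne i$. It follows that $\theta_{\ell_i}(\bigcap_{j\ne i}\ker\theta_{\ell_j})$ contains $I_{\ell_i}$. Hence the image of $G$ under $(\theta_{\ell_i})_i$ contains $\prod_iI_{\ell_i}$.

By \eqref{eq:parabolic} and Lemma~\ref{lem:finite}, the set in question has measure at most $(1-c)^n$. Since $n$ is arbitrary, it is null.
\end{proof}

\section{Vanishing cycles}\label{s:cycles}

In this section $F$ is a proper hyperbolic curve over $\Qb_p$, $\ell\ne p$ is a fixed prime, and $\Zhat'=\prod_{q\ne p}\Z_q$. For two distinct points $x,x'$ of $F$ we have an exact sequence
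\[
0\to E\to M\to T\to0,\qquad M=H_1(F\setminus\{x,x'\},\Zhat'),\quad T=H_1(F,\Zhat'),
\]
where $E\cong\Zhat'$ is generated by a loop around $x$.

Each node $e$ and each component $v$ of the stable reduction of $(F,x,x')$ determine closed subgroups $D_e$ and $D_v$ of $M$. We call the $D_e$ \emph{nodal subgroups}. We use the standard topological description of prime-to-$p$ covers of a stable curve (see \cite[\S1]{Moc}). In it, $M$ is the homology of a twice punctured surface cut along disjoint simple closed curves. The $D_e$ are generated by these curves, and the $D_v$ are the images of the homology of the pieces.

A nonseparating node of the stable reduction of the unpointed curve $F$ determines a line in $T\otimes_{\Zhat'}\Q_q$ for every $q\ne p$. We call this family of lines a \emph{vanishing line}. A nodal subgroup either maps to zero in $T$, or maps injectively and spans a vanishing line.

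Let $\lambda_D$ denote the Haar probability measure of a closed subgroup $D\subset M$. Define a signed measure on $M$ by
\[
\mu=\sum_e\lambda_{D_e}-\sum_v\lambda_{D_v}+\lambda_M .
\]

\begin{lemma}\label{lem:fourier}
Let $\psi\colon M\to\Qb_\ell^\times$ be a continuous character of finite order, and let $F_\psi\to F$ be the cyclic branched cover it defines. The multiplicity of the weight $0$ in the $\psi$-eigenspace of $H_1(F_\psi,\Qb_\ell)$ equals $\int\psi\,d\mu$.
\end{lemma}
\begin{proof}
The cover has degree prime to $p$, so it extends to an admissible cover of pointed stable models. The dual graph upstairs is connected, and its fibres over $e$ and $v$ are $\psi(M)/\psi(D_e)$ and $\psi(M)/\psi(D_v)$. Taking Euler characteristics, the multiplicity of $\psi$ in its first homology is
\[
\#\{e:\psi(D_e)=1\}-\#\{v:\psi(D_v)=1\},
\]
increased by one if $\psi$ is trivial. This is $\int\psi\,d\mu$.
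\end{proof}

As in \cite{Moc}, call $F$ \emph{sturdy} if every component of its stable reduction has geometric genus at least two. In that case the negative part of $\mu$ does not affect small sets.

\begin{lemma}\label{lem:positive}
Suppose that $F$ is sturdy. Let $\Theta\subset M$ be a Borel set which maps injectively to $T$ and whose image in $T/\ell^jT$ has $O(\ell^{2j})$ elements. Then
\[
\mu(\Theta)=\sum_{e\in\mathcal E}\lambda_{D_e}(\Theta)
\]
for a set of nodes $\mathcal E$ such that every nodal subgroup equals $D_e$ for some $e\in\mathcal E$.
\end{lemma}
\begin{proof}
If $D\supset E$ then $\lambda_D(\Theta)=0$, because $\Theta$ meets each coset of $E$ at most once. This disposes of $M$ and of the components carrying a marked point. If $v$ comes from a component of the unpointed reduction, then the image of $D_v$ in $T$ contains a direct summand of rank four. So $\lambda_{D_v}(\Theta)=0$ by the second hypothesis.

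Adding the two marked points one at a time, we see that there is at most one other component. It occurs when $x$ specializes to a node and $x'$ then specializes to $x$, and it is rational with three nodes. One of its three curves bounds a disc containing both punctures, so its class in $M$ is zero. Each of the other two generates $D_v$. Hence $\lambda_{D_v}$ cancels one of two equal nodal terms.
\end{proof}

Put $F^{(0)}=F$, and let $F^{(j+1)}$ be the maximal abelian \'etale cover of $F^{(j)}$ of exponent two. These covers are cofinal among the Galois covers of $F$ of $2$-power degree.

\begin{lemma}\label{lem:sturdy}
Let $p$ be odd. If $j$ is large in terms of the genus of $F$, then $F^{(j)}$ is sturdy and its stable reduction has no separating node.
\end{lemma}
\begin{proof}
The pro-$2$ fundamental group of each component, with its nodes removed, injects into the pro-$2$ fundamental group of $F$ \cite[\S1]{Moc}. Each such component is hyperbolic, so it has a Galois cover of $2$-power degree and genus at least two. This gives sturdiness for large $j$.

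A generator of the inertia group of a node is nontrivial in the pro-$2$ fundamental group. For some $j$ it lies in the subgroup of $F^{(j)}$ but not in that of $F^{(j+1)}$. The nodes of $F^{(j)}$ above the given node then have nonzero homology classes, so they are nonseparating. This persists higher in the tower. The bound on $j$ is uniform because there are finitely many topological types of stable curves of a given genus.
\end{proof}

The next lemma is an explicit variant, suited to abelian covers, of the separation of points in \cite{Por3}.

\begin{lemma}\label{lem:sigma}
Let $p$ be odd and let $F_0$ be a proper hyperbolic curve over $\Qb_p$ with good reduction. Take two points of its universal cover whose images in $F_0$ have distinct reductions. There is a finite \'etale cover $F_1\to F_0$ such that, for all large $j$, the curve $F=F_1^{(j)}$ has the following property. There are a nontrivial $\sigma\in\Gal(F/F_1)$ and an ordering $x,y$ of the images in $F$ of the two points such that:
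\begin{enumerate}
\item for $(F,x,\sigma x)$, the $\Q_\ell$-span of the nodal subgroups does not contain $E\otimes\Q_\ell$;
\item for $(F,y,\sigma y)$, this span contains $E\otimes\Q_\ell$, and every nodal subgroup spans a vanishing line.
\end{enumerate}
\end{lemma}
\begin{proof}
By a \emph{stratum} of a stable curve we mean a node, or a component with its nodes removed. Let $z$ be the reduction on $F_0$ of the first point. By Tamagawa's theorem \cite[Thm.~0.2(v)]{Tam}, there is a finite \'etale Galois cover $F_1\to F_0$ such that the induced map of stable models contracts a component to $z$.

By Zariski's connectedness theorem, the connected components of the fibre over $z$ correspond to the points above $z$ in the normalization of the smooth model of $F_0$ in $F_1$. The Galois group permutes these transitively. Hence the whole fibre over $z$ is a union of irreducible components. The stratum of $F_1$ to which the first point reduces therefore maps to $z$, and so it differs from the stratum of the second point.

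In the tower $(F_1^{(j)})_j$ the two points determine two compatible systems of strata. Their stabilizers in the pro-$2$ fundamental group of $F_1$ are distinct. For two components or two nodes this is \cite[Prop.~1.2]{Moc}. In the mixed case, one stabilizer is abelian and the other is not. So for large $j$ their images in $\Gal(F/F_1)$ are distinct. After ordering the points suitably, some $\sigma$ preserves the stratum of $x$ and moves that of $y$.

If the stratum of $x$ is a node, then $\sigma$ multiplies a coordinate on the corresponding annulus by a root of unity, so it preserves the absolute value of that coordinate. Thus, for either kind of stratum, $x$ and $\sigma x$ lie on the same component of the stable reduction of $(F,x,\sigma x)$. They can be joined by an arc missing all the cutting curves. Intersection with this arc kills every $D_e$ and is injective on $E$. This proves (1).

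The points $y$ and $\sigma y$ lie on different components of their pointed reduction. The boundary of the piece containing $y$ expresses the loop around $y$ as a sum of cutting curves. As the two points reduce to different strata, each node of the pointed reduction lies over a node of the unpointed one. The latter is nonseparating by Lemma~\ref{lem:sturdy}. This proves (2).
\end{proof}

\section{Separation of sections}\label{s:separation}

Fix a countable set $\V_0\subset\V$ containing an extension of every nonarchimedean valuation of every number field.

Let $s$ be a Selmer section of a proper hyperbolic polycurve $X$. Take $1\le i\le d$, an open subgroup $U\subset\Pi_{X_i}$, and $u\in\V_0$ above a prime $p$. The group $U$ defines a family of curves $Y\to B'$, where $B'$ is a finite \'etale cover of $X_{i-1}$. The $\Zhat'$-homology $T$ of its fibres is a local system, constant on $\widetilde X_{i-1}$. An open subgroup $G_L\subset G_K$ acts on $T$ through $s$.

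For every $u'\in\V$ above $p$, the fibre at the image of $s_{u'}$ in $\widetilde X_{i-1}$ gives a finite set $\Lambda(u')$ of vanishing lines in $T$. By Lemma~\ref{lem:selmer}, $\Lambda(ku')=k\Lambda(u')$ for $k\in G_L$. So for $\nu\in\Lambda(u)$, the set of $k\in G$ with $\nu\in\Lambda(ku)$ is a finite union of cosets $Hk_j$, where $H\subset G_L$ is the stabilizer of $\nu$.

\begin{definition}
An element $g\in G$ is \emph{generic} for $s$ if, for all $i$, $U$, $u$ and $\nu\in\Lambda(u)$ as above and all $a\in\Zhat$,
\begin{equation}\label{eq:generic}
\nu\in\Lambda(g^au)\quad\Longrightarrow\quad g^a=1 .
\end{equation}
If $X$ is an affine curve, we require $g$ to be generic for the sections induced by $s$ on all compactified covers of genus at least two.
\end{definition}

These are countably many conditions. By Proposition~\ref{prop:generic}, almost every element of $G$ is generic. The identity is also generic.

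We say that $g$ \emph{separates} two sections $s,t$ if there are an $\ell$-adic representation $\rho$ of an open subgroup of $\Pi_X$ and a valuation $u\nmid\ell$ such that $\rho\circ s$ and $\rho\circ t$ are of Jacobian type and
\[
\overline\tau_{\rho\circ s}(g,u)\ne\overline\tau_{\rho\circ t}(g,u).
\]
In the next two propositions $s$ and $t$ are actual homomorphisms, not conjugacy classes.

\begin{proposition}\label{prop:proper}
Let $s\ne t$ be Selmer sections of a proper hyperbolic polycurve $X$. Suppose that $g$ is generic for $s$, and that $g^n\in G_K$ and $s(g^n)=t(g^n)$ for some $n\ge1$. Then $g$ separates $s$ and $t$.
\end{proposition}
\begin{proof}
Replace $X$ by the first $X_i$ on which $s$ and $t$ differ. Put $B=X_{i-1}$ and $N=\ker(\Pi_X\to\Pi_B)$. For every $u$, the points $s_u$ and $t_u$ now lie in the same fibre of $\widetilde X\to\widetilde B$. This fibre is the universal cover of a curve with fundamental group $N$.

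\emph{Step 1: choice of a valuation and a cover.} Choose an open normal subgroup $U_0\subset\Pi_X$ modulo which $s$ and $t$ differ, and let $Y_0\to B_0$ be the corresponding family. Outside finitely many primes, all these varieties and families have smooth proper models, and $Y_0\to X$ extends to a Galois \'etale cover. By Chebotarev's theorem we can choose $u\in\V_0$, above an odd prime $p$ outside this finite set, such that $s(k)^{-1}t(k)\notin U_0$ for some $k\in G_{K,u}$.

The images of $s_u$ and $t_u$ in $Y_0$ have distinct reductions. Otherwise the nontrivial deck transformation $s(k)^{-1}t(k)$ would fix a geometric point of the special fibre. Apply Lemma~\ref{lem:sigma}, with any $\ell\neq p$, to the fibre $F_0$ of $Y_0\to B_0$ through these points. We obtain $F$ and $\sigma$, given by an open subgroup $N'\subset N$ and an element of $N\setminus N'$ normalizing it.

Put $U=N'U_1$, where $U_1$ is open and normal in $\Pi_X$ and $U_1\cap N\subset N'$. Then $U$ defines a family $Y\to B'$ with fibre $F$, and $\sigma$ extends to a $B'$-automorphism of $Y$ without fixed points. We take $j$ large enough for Lemma~\ref{lem:sturdy} to apply. Then the fibre through $s_{u'}$ and $t_{u'}$ is sturdy for \emph{every} $u'\in\V$ above $p$.

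Choose $L$ with $s(G_L),t(G_L)\subset U$. Replace $n$ by a multiple so that $g^n\in G_L$, and put $\phi=s(g^n)=t(g^n)$.

\emph{Step 2: an equality of measures.} Remove from $Y\times_{B'}Y$ the graphs of the identity and of $\sigma$. This gives a family of twice punctured curves $Y^\circ\to Y$. Its homology gives an exact sequence of $U$-modules
\[
0\to E\to M\to T\to0 .
\]
Each point of $\widetilde X$ identifies this sequence with the sequence of Section~\ref{s:cycles} for the corresponding fibre. For $u'$ above $p$, the points $s_{u'}$ and $t_{u'}$ thus give two collections of nodal subgroups, and two measures $\mu_s(u')$ and $\mu_t(u')$, on the same group $M$.

For $k\in G_L$, the element $s(k)$ carries the nodal subgroups and the measure of $s$ at $u'$ to those at $ku'$. The same holds for $t$. Both sections give the same set $\Lambda(u')$ of vanishing lines, since $s_{u'}$ and $t_{u'}$ have the same image in $\widetilde B$.

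Let $\psi$ be a character of $M$ of finite order. By the construction used for $U$ in Step~1, the cyclic cover of a fibre defined by $\psi$ extends, together with its deck transformations, to a family over a finite \'etale cover of $Y$. Let $\rho_\psi$ be the $\psi$-eigenspace in the $\Qb_\ell$-homology of the compactified family. Then $\rho_\psi\circ s$ and $\rho_\psi\circ t$ are of Jacobian type. By Lemma~\ref{lem:fourier}, their toric ranks at $u'$ are $\int\psi\,d\mu_s(u')$ and $\int\psi\,d\mu_t(u')$.

Suppose that $g$ does not separate $s$ and $t$. A finite signed measure on $M$ is determined by its Fourier coefficients, so
\begin{equation}\label{eq:measures}
\int_{\Zhat}\mu_s(g^au)\,da=\int_{\Zhat}\mu_t(g^au)\,da .
\end{equation}

\emph{Step 3: undoing the average.} The rest of the argument is symmetric in $s$ and $t$. So assume that part (1) of Lemma~\ref{lem:sigma} holds for $s_u$ and part (2) for $t_u$. Then there is a nodal subgroup $D$ of $t$ at $u$ such that
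\begin{equation}\label{eq:new}
D\otimes\Q_\ell\ \text{ is not contained in the span of the nodal subgroups of $s$ at $u$.}
\end{equation}
It spans a vanishing line $\nu\in\Lambda(u)$. Let $D^*\subset D\cong\Zhat'$ be the set of elements all of whose components are nonzero, so that $\lambda_D(D^*)=1$. Put
\[
\Theta=\bigcup_{a\in\Zhat}\phi^aD^* .
\]
This is a Borel set, as it consists of the elements of the compact set $\bigcup_a\phi^aD$ with all components nonzero.

We check the hypotheses of Lemma~\ref{lem:positive}. The order of $\phi$ on $T/\ell^jT$ is $O(\ell^j)$, so the image of $\Theta$ there has $O(\ell^{2j})$ elements. Suppose that $\phi^az$ and $\phi^bz'$, with $z,z'\in D^*$, have the same image in $T$. Then $g^{n(a-b)}$ fixes $\nu$, so it is trivial by \eqref{eq:generic}. Hence $\phi^a=\phi^b$ and $z=z'$. Thus $\Theta$ maps injectively to $T$.

By Lemma~\ref{lem:positive}, $\mu_t(g^au)(\Theta)$ is nonnegative for all $a$, and it is at least $1$ for $a\in n\Zhat$. By \eqref{eq:measures} we get $\mu_s(g^bu)(\Theta)>0$ for some $b$. By the same lemma, some nodal subgroup $D'$ of $s$ at $g^bu$ meets some $\phi^aD^*$. Replacing $D'$ by $\phi^{-a}D'$ and $b$ by $b-na$, we may assume that $D'$ meets $D^*$.

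Then $D'$ spans the vanishing line $\nu$, so $\nu\in\Lambda(g^bu)$. By \eqref{eq:generic}, $g^b=1$. Hence $D'$ is a nodal subgroup of $s$ at $u$ itself, and $D'\otimes\Q_\ell=D\otimes\Q_\ell$. This contradicts \eqref{eq:new}.
\end{proof}

\begin{proposition}\label{prop:affine}
The statement of Proposition~\ref{prop:proper} also holds for an affine hyperbolic curve $X$, unless $s$ and $t$ are both cuspidal at the same cusp.
\end{proposition}
\begin{proof}
Let $\overline Y$ run through the compactifications of genus at least two of the covers defined by open normal subgroups of $\Pi_X$, and put $\widehat X=\varprojlim\overline Y$. The group $\Pi_X$ acts on $\widehat X$. The local points of the sections induced by $s$ on the $\overline Y$ are unique, hence compatible. They define points $s_u\in\widehat X(\Qb_u)$ with $s_{ku}=s(k)s_u$ for $k\in G_K$. The same applies to $t$.

Suppose that $g$ does not separate $s$ and $t$. By Proposition~\ref{prop:proper}, they induce the same section of each $\overline Y$ over a finite extension of $K$. So $s_u=t_u$ for all $u$. Choose $k$ such that $\gamma=s(k)^{-1}t(k)$ is nontrivial. Then $\gamma$ fixes $s_u$ for every $u$.

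A nontrivial element of $\Delta_X$ can fix only cusps of $\widehat X$, and at most one of them. Indeed, inertia groups are torsion-free, and those of two distinct cusps have independent images in the homology of a finite cover which separates them and has at least three cusps. Hence all the $s_u$ equal one cusp $c\in\widehat X(\Qb)$. The relations $s_{ku}=s(k)s_u$ and $t_{ku}=t(k)t_u$ now show that $s(G_K)$ and $t(G_K)$ both fix $c$.
\end{proof}

\section{Global conjugacy}\label{s:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n\ge1$ such that $h^n\in G_K$ for all $h\in G$. For $\gamma\in\Delta_X$ write $t^\gamma=\gamma t\gamma^{-1}$. Consider the compact set
\[
\mathcal Z=\{(h,\gamma)\in G\times\Delta_X:\ s(h^n)=t^\gamma(h^n)\}
\]
and its projection $Z\subset G$. Every $p\in\mathcal P(s,t)$ has a decomposition group contained in $Z$.

We claim that every $g$ which is generic for $s$ has a neighbourhood meeting $Z$ in a thin set. Let $(g,\gamma)\in\mathcal Z$. By Propositions~\ref{prop:proper} and~\ref{prop:affine}, $g$ separates $s$ and $t^\gamma$, by means of some $\rho$ and $u$. We may assume that $\rho$ is defined on an open normal subgroup $U\subset\Pi_X$. Put $V=\rho\circ s$ and $V'=\rho\circ t^\gamma$.

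If $(h,\gamma')\in\mathcal Z$ is close enough to $(g,\gamma)$, then $\gamma'\gamma^{-1}\in U$. So $h^{n[\Pi_X:U]}$ has the same characteristic polynomial on $V$ and $V'$. Also $\overline\tau_V(h,u)\ne\overline\tau_{V'}(h,u)$, by local constancy. By Proposition~\ref{prop:average}, a neighbourhood of $(g,\gamma)$ in $\mathcal Z$ projects to a thin set. Finitely many such neighbourhoods cover the fibre of $\mathcal Z$ over $g$, which may be empty. By compactness they also cover all nearby fibres. This proves the claim.

Let $O$ be the union of all open subsets of $G$ that meet $Z$ in a thin set. By the claim, $O$ contains $1$ and has measure one. Like $Z$, it is invariant under conjugation by $G_K$. The intersection of its finitely many $G$-conjugates is thus open, invariant, of measure one, and contains $1$. So for $L$ large enough this intersection contains the preimage of a set $Q\subset\Gal(L/\Q)$ as in the statement.

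That preimage is compact, so it meets $Z$ in a thin set. The estimate now follows from \eqref{eq:serre}. By Chebotarev's theorem, $\mathcal P(s,t)$ has upper density at most $\varepsilon$. As $\varepsilon$ is arbitrary, it has density zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covering}]
The residue characteristics of $\Omega$ lie in $\bigcup_i\mathcal P(s,s_i)$. If no $s_i$ were conjugate to $s$, this union would have density zero by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Since $1\in Q$ in Theorem~\ref{thm:main}, the density hypothesis in Theorem~\ref{thm:covering} may be replaced by the following one: for every number field $L$ and every $\eta>0$, the number of residue characteristics $p\le x$ of $\Omega$ that split completely in $L$ is not $O(x/(\log x)^{1+\eta})$. This holds for sets of strongly positive density. It also holds whenever the sum of $1/p$ over these primes diverges for every $L$.
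\end{remark}

\begin{remark}\label{rem:cusp}
Let $X$ be a hyperbolic curve with a $K$-rational cusp. The conjugacy classes of sections at this cusp form a torsor under $H^1(G_K,\Zhat(1))$, see \cite{Stix}. Let $s$ be one of them, and let $t$ be its twist by the Kummer class of $2$ in the direct factor $H^1(G_K,\Z_\ell(1))$. Then $s$ and $t$ are not conjugate.

However, $2$ is infinitely $\ell$-divisible in $K_v^\times$ whenever $v\nmid2\ell$ and the norm of $v$ is not congruent to $1$ modulo $\ell$. So $s$ and $t$ are conjugate on a set of density at least $1-1/[K(\mu_\ell):K]$, and this tends to $1$ as $\ell$ grows. The same construction applies to $\mathbb G_m$, and an analogous example for abelian varieties appears in \cite[\S3]{Cre}. Thus for cuspidal sections and for semiabelian varieties, density one in \cite{Por1} cannot be replaced by any smaller constant.
\end{remark}

\begin{thebibliography}{99}

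\bibitem{Cre} B.~Creutz, \emph{Adelic Mordell--Lang and the Brauer--Manin obstruction}, arXiv:2510.25931.

\bibitem{SGA7} A.~Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem{Hos} Y.~Hoshi, \emph{The Grothendieck conjecture for hyperbolic polycurves of lower dimension}, J. Math. Sci. Univ. Tokyo 21 (2014), 153--219.

\bibitem{Kem} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

\bibitem{Lar} M.~Larsen, \emph{Maximality of Galois actions for compatible systems}, Duke Math. J. 80 (1995), 601--630.

\bibitem{LP} M.~Larsen and R.~Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. 107 (1992), 603--636.

\bibitem{Moc} S.~Mochizuki, \emph{A combinatorial version of the Grothendieck conjecture}, Tohoku Math. J. 59 (2007), 455--479.

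\bibitem{OAI} OpenAI, \emph{The $p$-adic section conjecture}, preprint, 2026, github.com/openai/math.

\bibitem{Por1} W.~Porowski, \emph{Locally conjugate Galois sections}, arXiv:2312.08005.

\bibitem{Por2} W.~Porowski, \emph{On reductions of Selmer sections}, arXiv:2509.15660.

\bibitem{Por3} W.~Porowski, \emph{Families of curves separating points}, arXiv:2607.27746.

\bibitem{SerAb} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{SerCh} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem{Stix} J.~Stix, \emph{Rational points and arithmetic of fundamental groups}, Lecture Notes in Math. 2054, Springer, 2013.

\bibitem{Tam} A.~Tamagawa, \emph{Resolution of nonsingularities of families of curves}, Publ. Res. Inst. Math. Sci. 40 (2004), 1291--1336.

\end{thebibliography}

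\end{document}
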